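\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_m}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Quot}{\mathrm{Quot}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
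\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\title{The torsion CoHA of a curve without localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jindal--Lim that the cohomological Hall algebra of torsion sheaves on a smooth quasi-projective curve is a shuffle algebra. We show that the projection formula and associativity determine the product from one divisor class, and we read this class off the double cover $C^2\to C^{(2)}$. Neither torus localization nor perverse sheaves are needed. We also obtain short proofs of the presentation of this algebra by a Yang--Baxter operator and of the description of the cohomology of punctual Quot schemes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

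\subsection{Motivation}

The aim of this paper is to compute the cohomological Hall algebra (CoHA) of torsion sheaves on a curve with very little geometry. Kontsevich--Soibelman \cite{KS} showed by torus localization that the CoHA of a quiver is a shuffle algebra. Jindal--Lim \cite[Thm.~B]{JL} proved the analogous theorem for any smooth quasi-projective curve. It underlies their results on the structure of the algebra and on punctual Quot schemes, and it has since been applied by Lim--Oprea \cite{LO}. The same product formula appears earlier as the merge operator in the curve Schur algebras of Maksimau--Minets \cite{MM}. According to \cite{JL}, the projective case is also treated in an unpublished note of Schiffmann--Vasserot.

Both \cite{JL} and \cite{MM} rely on equivariant localization. In \cite{JL}, the underlying vector space is first computed, following Heinloth \cite{Hei}, from Laumon's theorem that forgetting a flag is a small map \cite{Lau}. The stacks of sheaves and of extensions are then presented as quotients of subvarieties of Quot schemes, using \cite{Min,SS}. The product is found by determining the torus fixed loci and their equivariant normal bundles for every pair of lengths.

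We avoid all of these steps. Besides formal properties of pushforwards and Chern characters, our proof rests on two facts: a general torsion sheaf of length $n$ has $n!$ complete flags, and the kernel of $\CO_{x+y}\to\CO_y$ is $\CO_x(-y)$. The first shows that the algebra is generated in length one. The second gives the single relation
\begin{equation}\label{eq: one relation}
1\star z-z\star 1=2\Delta,
\end{equation}
where $1$ and $z$ are classes in length one. The shuffle formula in all lengths then follows by linear algebra.

\subsection{Main results}

Let $C$ be a smooth quasi-projective curve and let $\Coh_n$ be the stack of torsion sheaves of length $n$ on $C$. The torsion CoHA is
$$\BH=\bigoplus_{n\geq0}\BH_n,\qquad \BH_n=H^*(\Coh_n),$$
with the product $\star$ recalled in Section \ref{sec: product}. We have $\Coh_1=C\times\BGm$, so $\BH_1=H^*(C)[z]$, where $z=c_1(\CL)$ and $\CL$ is the line bundle with fibers $H^0(F)$. Put
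$$A_n:=\BH_1^{\otimes n}=H^*(C^n)[z_1,\dots,z_n],\qquad \Lambda_n:=A_n^{S_n},\qquad \zeta_{ij}:=1+\frac{\Delta_{ij}}{z_j-z_i}.$$
Here $S_n$ permutes the factors of $C^n$ and the variables simultaneously, and $\Delta_{ij}\in H^2(C^n)$ is the class of the divisor $x_i=x_j$. The shuffle algebra $\Sh^\Delta_*(H^*(C)[z])$, which goes back to Negu\c t \cite{Neg}, is the space $\bigoplus_n\Lambda_n$ with the product
\begin{equation}\label{eq: shuffle product}
f*g:=\sum_{\sigma\in\Sh_{d,e}}\sigma\Big((f\otimes g)\prod_{i\leq d<j}\zeta_{ij}\Big),\qquad f\in\Lambda_d,\ g\in\Lambda_e,
\end{equation}
where $\Sh_{d,e}\subseteq S_{d+e}$ is the set of permutations increasing on $\{1,\dots,d\}$ and on $\{d+1,\dots,d+e\}$. The main theorem is the following.

\begin{introtheorem}[Prop.~\ref{prop: invariants}, Thm.~\ref{thm: comparison}]\label{intro: shuffle}
For every smooth quasi-projective curve $C$, pullback along the direct sum maps $(\Coh_1)^n\to\Coh_n$ is an isomorphism of algebras
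$$\BH\xrightarrow{\ \simeq\ }\Sh^\Delta_*(H^*(C)[z])$$
preserving length and cohomological degree.
\end{introtheorem}

\begin{remark}
Passing to complete flags is the splitting principle of Mochizuki \cite{Moc}, who identified $\Lambda_n$ with the cohomology of an infinite Quot scheme of a projective curve. The degree argument for injectivity of pullback is standard and is used, for instance, in \cite{LO}. The vector space isomorphism $\BH_n\simeq\Lambda_n$ and generation by tautological classes are due to Heinloth \cite{Hei} in the projective case. Our contribution is the reduction of the product formula to \eqref{eq: one relation}, together with the direct proof of that relation.
\end{remark}

The same argument gives \cite[Thms.~C and D]{JL} with little further work. Write $e_i^\alpha:=\alpha z^i\in\BH_1$. For $\gamma\in H^*(C)$, let $e_i\star^\gamma e_j\in\BH_2$ be the image of $\Delta_*(\gamma)z_1^iz_2^j\in\BH_1\otimes\BH_1$ under the product.

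\begin{introtheorem}[Cor.~\ref{cor: presentation}, Prop.~\ref{prop: YB}]\label{intro: structure}
\leavevmode
\begin{enumerate}
\item[1)] $\BH$ is generated by the $e_i^\alpha$, subject only to linearity in $\alpha$ and the relations
$$[e_i^\alpha,e_j^\beta]=-\sum_{k=1}^{i-j}e_{i-k}\star^{\alpha\cup\beta}e_{j+k-1},\qquad i\geq j\geq 0.$$
\item[2)] The filtration by total degree in the variables $z_i$ is multiplicative. Its associated graded algebra is given by \eqref{eq: shuffle product} with each $\zeta_{ij}$ replaced by $1$.
\item[3)] The operator $R$ defined in \eqref{eq: R} is an involutive solution of the Yang--Baxter equation, and $\BH\simeq\Sym^R(\BH_1)$, the quotient of the tensor algebra of $\BH_1$ by the relations $f=Rf$ for $f\in\BH_1^{\otimes2}$.
\end{enumerate}
\end{introtheorem}

\begin{remark}
We take the filtration and the operator $R$ from \cite{JL}. There they are used to deduce the presentation from the shuffle formula, whereas here they serve to prove that formula. For $\BP^1$, the presentation is due to Franzen--Reineke \cite{FR}, in terms of the Kronecker quiver, and they conjectured the Yang--Baxter equation. Operators of this form also occur in affine wreath product algebras \cite{KM,Sav,MM}.
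\end{remark}

Let $V$ be a vector bundle of rank $N\geq1$ on $C$, let $\Quot_n$ be the scheme of its quotients of length $n$, and put $\BV:=\bigoplus_nH^*(\Quot_n)$. For $x\in\BH_n$, denote by $x\vac$ its pullback to $\Quot_n$. This is the action of $x$ on the vacuum vector in the CoHA-module of \cite{JL}. Let $V^{[n]}$ be the bundle on $\Coh_n$ with fibers $\Hom(V,F)$, and fix an ordered homogeneous basis of $H^*(C)$.

\begin{introtheorem}[Thm.~\ref{thm: basis}, Thm.~\ref{thm: kernel}]\label{intro: Quot}
The map $\BH\to\BV$, $x\mapsto x\vac$, is surjective with kernel
$$\sum_{d\geq0,\ e>0}\BH_d\star\big(\eu(V^{[e]})\cdot\BH_e\big).$$
A basis of $\BV$ is formed by the vectors $e^{\alpha_1}_{i_1}\star\cdots\star e^{\alpha_n}_{i_n}\vac$, where $n\geq 0$, the $\alpha_k$ are basis elements, $0\leq i_k<N$, the pairs $(i_k,\alpha_k)$ weakly increase in the lexicographic order, and no pair with $\alpha_k$ odd is repeated.
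\end{introtheorem}

\begin{remark}
The case of the affine line is due to Franzen \cite{Fra}, and Marian--Negu\c t \cite{MN} constructed a different basis for projective curves. The proof in \cite{JL} stratifies the total space of $V^{[n]}$ and splits the resulting Gysin sequences. We use instead the tower of projective bundles from \cite{Moc}. The results of \cite{JL} on virtual homology and on the doubled algebra are not considered here.
\end{remark}

\subsection{Notation and convention}

The ground field is $\BC$, curves are connected as in \cite{JL}, and cohomology has rational coefficients. Permutations and commutators follow the Koszul sign rule. All stacks below are smooth, so we identify Borel--Moore homology with cohomology. Pushforward along proper representable maps satisfies the projection formula and commutes with smooth base change. The Euler class is denoted by $\eu$.

For $w\in\BH_1$, we write $w^{(i)}\in A_n$ for $w$ placed in the $i$th factor. The transposition $(i,i+1)$ is denoted by $\sigma_i$. The \emph{order} of an element of $A_n$ is its total degree in $z_1,\dots,z_n$. Since $A_n$ is free over $\BQ[z_1,\dots,z_n]$, it embeds in the ring obtained by inverting all $z_j-z_i$. Formulas containing $\zeta_{ij}$ are read in that ring.

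\section{Cohomological Hall algebra of torsion sheaves}

\subsection{The Hall product}\label{sec: product}

Let $\Coh_{d,e}$ be the stack of exact sequences $0\to F'\to F\to F''\to0$ with $F'$ and $F''$ of lengths $d$ and $e$. The product $\star\colon\BH_d\otimes\BH_e\to\BH_{d+e}$ is pullback along $(F',F'')$ followed by pushforward along $F$. It is associative, and its iterates are given by the stack $\Fl_n$ of flags $0=F_0\subset F_1\subset\cdots\subset F_n$ with $F_i$ of length $i$. Namely, consider
$$(\Coh_1)^n\xleftarrow{\ q\ }\Fl_n\xrightarrow{\ p\ }\Coh_n,\qquad q(F_\bullet)=(F_1/F_0,\dots,F_n/F_{n-1}),\quad p(F_\bullet)=F_n.$$
Then the map
$$m:=p_*q^*\colon A_n\to\BH_n$$
sends $w_1\otimes\cdots\otimes w_n$ to $w_1\star\cdots\star w_n$.

We use the standard facts on which this construction rests; see \cite{Lau}, \cite[Sec.~3]{GHS} and \cite[Sec.~3]{SS}. All these stacks are smooth of dimension zero. The map $p$ is representable, proper and surjective. The map $q$ is an iterated vector bundle stack, so $q^*$ is an isomorphism. For a non-projective curve, the geometric statements follow from those for its smooth compactification by restricting to sheaves supported on $C$.

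\subsection{Cohomology of the stack of torsion sheaves}

Let $\rho\colon\BH_n\to A_n$ be pullback along the direct sum map. It respects cup products, and it takes values in $\Lambda_n$ because direct sum is commutative. The direct sum map equals $p\circ s$, where $s$ is the section of $q$ given by split flags. As $s^*=(q^*)^{-1}$, we get
\begin{equation}\label{eq: rho}
p^*=q^*\rho.
\end{equation}

\begin{lemma}\label{lem: degree}
We have $m(1)=n!$, and $m(\rho(x)f)=x\cdot m(f)$ for $x\in\BH_n$ and $f\in A_n$.
\end{lemma}

\begin{proof}
The stack $\Fl_n$ is connected, hence so is $\Coh_n$. Thus $p_*1\in H^0(\Coh_n)$ can be computed on the open substack of sheaves supported at $n$ distinct points. There a flag is an ordering of the points, so $p$ is a covering of degree $n!$. The second claim is the projection formula combined with \eqref{eq: rho}.
\end{proof}

\begin{proposition}\label{prop: invariants}
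The map $\rho\colon\BH_n\to\Lambda_n$ is an isomorphism.
\end{proposition}

\begin{proof}
Lemma \ref{lem: degree} gives $m\rho=n!$, so $\rho$ is injective. For $w_1,\dots,w_k\in\BH_1$, put
$$\langle w_1,\dots,w_k\rangle:=\sum_{i_1,\dots,i_k\text{ distinct}}w_1^{(i_1)}\cdots w_k^{(i_k)}.$$
These elements with $k=n$ span $\Lambda_n$, and
$$\langle w_1,\dots,w_k\rangle\langle w\rangle=\langle w_1,\dots,w_k,w\rangle+\sum_j\pm\langle w_1,\dots,w_jw,\dots,w_k\rangle.$$
By induction on $k$, the power sums $\langle w\rangle$ therefore generate the ring $\Lambda_n$. It remains to lift them to $\BH_n$.

Let $\overline C$ be the smooth compactification of $C$ and let $\Sigma=\overline C\setminus C$. The universal sheaf $\CF$ on $\Coh_n\times\overline C$ has a two-term resolution by vector bundles, formed by $H^0(F)\otimes\CO_{\overline C}$ and the kernel of its evaluation map to $F$. The resolution is compatible with direct sums, and its differential is invertible off the support of $\CF$, in particular along $\Coh_n\times\Sigma$. It therefore has a relative Chern character \cite{Ive}, additive in direct sums, with components
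$$\ch_k(\CF)\in H^*(\Coh_n\times\overline C,\ \Coh_n\times\Sigma)=\BH_n\otimes H^*_c(C).$$
When $C$ is projective this is the ordinary Chern character. For $\alpha\in H^*(C)$ and $k\geq0$, define
$$\tau_n(\alpha,k):=\int_C\ch_{k+1}(\CF)\cdot\alpha\ \in\BH_n.$$
Additivity gives $\rho(\tau_n(\alpha,k))=\langle\tau_1(\alpha,k)\rangle$. For $n=1$ the resolution is $\CL(-\Gamma)\to\CL$, where $\Gamma\subset C\times\overline C$ is the diagonal. Hence $\ch(\CF)=e^z(1-e^{-\Gamma})$ and
$$\tau_1(\alpha,k)=\alpha z^k/k!+(\text{lower order terms}).$$
These classes span $\BH_1$, so every power sum lies in the image of $\rho$.
\end{proof}

From now on we identify $\BH_n$ with $\Lambda_n$ through $\rho$. Lemma \ref{lem: degree} then says that $m\colon A_n\to\Lambda_n$ is a $\Lambda_n$-linear map with $m(1)=n!$.

\section{The torsion CoHA as a shuffle algebra}

\subsection{The shuffle map}

The algebraic counterpart of $m$ is the $\Lambda_n$-linear map
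$$\sh(f):=\sum_{\sigma\in S_n}\sigma\Big(f\prod_{i<j}\zeta_{ij}\Big),\qquad f\in A_n.$$
The shuffles represent the cosets $S_{d+e}/(S_d\times S_e)$, and $\prod_{i\leq d<j}\zeta_{ij}$ is invariant under $S_d\times S_e$. Thus $\sh$, like $m$, is multiplicative:
\begin{equation}\label{eq: multiplicative}
\sh(f\otimes g)=\sh(f)*\sh(g),\qquad m(f\otimes g)=m(f)\star m(g).
\end{equation}
We need the usual cancellation of poles; compare \cite[Prop.~4.6]{Neg}.

\begin{lemma}\label{lem: poles}
If $f\in A_n$ has order at most $k$, then $\sh(f)$ lies in $\Lambda_n$ and differs from $\sum_\sigma\sigma f$ by terms of order less than $k$. In particular, $\sh(1)=n!$.
\end{lemma}

\begin{proof}
We have $\sh(f)=h/\prod_{i<j}(z_j-z_i)$, where
\begin{equation}\label{eq: numerator}
h=\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma\Big(f\prod_{i<j}(z_j-z_i+\Delta_{ij})\Big).
\end{equation}
Fix $a<b$. The transposition $(ab)$ fixes $\Delta_{ab}\gamma$ for every $\gamma\in H^*(C^n)$, since this class is pushed forward from the divisor $x_a=x_b$. Modulo $z_b-z_a$, each summand of $h$ is a multiple of $\Delta_{ab}$ and is therefore fixed by $(ab)$. But $(ab)h=-h$, so $z_b-z_a$ divides $h$. Applying this to the coefficients of $h$ in a basis of $H^*(C^n)$, we see that $\prod_{a<b}(z_b-z_a)$ divides $h$. Finally, $\prod\zeta_{ij}$ equals $1$ plus terms of negative degree in the variables $z_i$, which gives the leading term.
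\end{proof}

\subsection{The product in length two}

Write $\Delta=\Delta_{12}$ and $\delta=z_2-z_1$. The next lemma is relation \eqref{eq: one relation}.

\begin{lemma}\label{lem: divisor}
We have $m(\delta)=2\Delta$.
\end{lemma}

\begin{proof}
Consider the map
$$u\colon C^{(2)}\times\BGm\to\Coh_2,\qquad(D,\ell)\mapsto\ell\otimes\CO_D.$$
Its source parametrizes sheaves $F$ with a line $\ell\subset H^0(F)$ that generates $F$. This is an open substack of a $\BP^1$-bundle over $\Coh_2$, so $u$ is smooth. A length one quotient of $\CO_D$ is the same as a decomposition $D=x_1+x_2$, also in families, and the corresponding flag is
$$0\to\CO_{x_1}(-x_2)\to\CO_{x_1+x_2}\to\CO_{x_2}\to0.$$
We obtain a Cartesian square
\[\begin{tikzcd}
C^2\times\BGm\arrow[r,"v"]\arrow[d,"\pi"']&\Fl_2\arrow[d,"p"]\\
C^{(2)}\times\BGm\arrow[r,"u"]&\Coh_2.
\end{tikzcd}\]
Put $t=c_1(\ell)$. By the exact sequence, $\phi:=v^*q^*\colon A_2\to H^*(C^2)[t]$ is the map of $H^*(C^2)$-algebras with
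$$\phi(z_1)=t-\Delta,\qquad\phi(z_2)=t.$$
The double cover $\pi$ is ramified along the diagonal, so \eqref{eq: rho} and base change give
$$\phi(m(\delta))=\pi^*u^*p_*q^*\delta=\pi^*\pi_*\phi(\delta)=\pi^*\pi_*\Delta=2\Delta.$$
Now $m(\delta)$ is symmetric of cohomological degree two, so it equals $a(z_1+z_2)+\gamma$ with $a\in\BQ$ and $\gamma\in H^2(C^2)$. The equation $a(2t-\Delta)+\gamma=2\Delta$ forces $a=0$ and $\gamma=2\Delta$.
\end{proof}

\begin{proposition}\label{prop: length two}
The maps $m$ and $\sh$ agree on $A_2$.
\end{proposition}

\begin{proof}
Both send a symmetric element $f$ to $2f$. If $f$ is antisymmetric, then $\delta^2$ and $\delta f$ are symmetric, and $\Lambda_2$-linearity gives
$$\delta^2\,m(f)=m(\delta f\cdot\delta)=\delta f\,m(\delta)=2\delta\Delta f.$$
Hence $m(f)=2\Delta f/\delta=\sh(f)$.
\end{proof}

\subsection{Proof of the main theorem}

Define an operator on $A_2$ by
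\begin{equation}\label{eq: R}
Rf:=\sh(f)-f=\sigma_1f+\frac{\Delta\cdot(f-\sigma_1f)}{z_2-z_1}.
\end{equation}
Let $R_i$ be the operator $R$ acting on the factors $i$ and $i+1$ of $A_n$, and put $J_n:=\sum_i(1-R_i)A_n$.

\begin{lemma}\label{lem: straightening}
If $f\in A_n$ has order at most $k$ and $\sigma\in S_n$, then $\sigma f\equiv f$ modulo $J_n$ and elements of order less than $k$. Consequently, $A_n=\Lambda_n+J_n$.
\end{lemma}

\begin{proof}
By \eqref{eq: R}, the operator $R_i-\sigma_i$ lowers the order. This proves the first claim for the generators $\sigma_i$, and hence for all $\sigma$. Averaging over $S_n$ shows that $f$ lies in $\Lambda_n+J_n$ up to an element of order less than $k$. The second claim follows by induction on $k$.
\end{proof}

\begin{theorem}\label{thm: comparison}
The maps $m$ and $\sh$ agree on $A_n$ for every $n$, and their kernel is $J_n$. Moreover, $x\star y=x*y$ for all $x\in\Lambda_d$ and $y\in\Lambda_e$.
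\end{theorem}

\begin{proof}
For $f\in A_2$ the element $\sh(f)$ is symmetric, so
$$\sh(f-Rf)=2\sh(f)-\sh(\sh(f))=0.$$
By Proposition \ref{prop: length two}, also $m(f-Rf)=0$. It follows from \eqref{eq: multiplicative} that both $m$ and $\sh$ vanish on $J_n$. By Lemmas \ref{lem: degree} and \ref{lem: poles}, both act on $\Lambda_n$ as multiplication by $n!$. Since $A_n=\Lambda_n+J_n$, they coincide and have kernel $J_n$. Finally, \eqref{eq: multiplicative} gives
\[d!\,e!\;x\star y=m(x\otimes y)=\sh(x\otimes y)=d!\,e!\;x*y.\qedhere\]
\end{proof}

As $\rho$ preserves length and cohomological degree, the proof of Theorem \ref{intro: shuffle} is complete.

\subsection{Presentation and Yang--Baxter equation}

The next two statements prove Theorem \ref{intro: structure}.

\begin{corollary}\label{cor: presentation}
We have $\BH\simeq\Sym^R(\BH_1)$, and parts 1) and 2) of Theorem \ref{intro: structure} hold.
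\end{corollary}

\begin{proof}
The map $m$ is a surjective homomorphism from the tensor algebra $\bigoplus_nA_n$ to $\BH$. Its kernel $\bigoplus_nJ_n$ is the two-sided ideal generated by $(1-R)A_2$, which proves the first claim. For $f=e_i^\alpha\otimes e_j^\beta$ with $i\geq j$, formula \eqref{eq: R} reads
$$(1-R)f=f-\sigma_1f+\Delta_*(\alpha\cup\beta)\sum_{k=1}^{i-j}z_1^{i-k}z_2^{j+k-1}.$$
These elements span $(1-R)A_2$, because $(1-R)\sigma_1f=-(1-R)f$. This proves 1). Part 2) follows from \eqref{eq: shuffle product}, since $\zeta_{ij}-1$ has degree $-1$ in the variables $z_i$.
\end{proof}

\begin{proposition}\label{prop: YB}
We have $R^2=1$ on $A_2$ and $R_1R_2R_1=R_2R_1R_2$ on $A_3$.
\end{proposition}

\begin{proof}
Put $P_i=1+R_i$ and $\zeta_i=\zeta_{i,i+1}$, so that $P_if=(1+\sigma_i)(\zeta_if)$. Since $\sh\circ\sh=2\sh$ on $A_2$, we have $P_i^2=2P_i$, that is, $R^2=1$. Expanding with this relation gives
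$$R_1R_2R_1-R_2R_1R_2=(P_1P_2P_1-P_1)-(P_2P_1P_2-P_2).$$
We show that both brackets equal $\sh$. Let $\{a,b\}=\{1,2\}$, let $f\in A_3$ and put $g=P_af$. Using $\sigma_ag=g$ and $\zeta_a=\sigma_b\zeta_{13}$, we find
\begin{align*}
P_aP_bg&=\big((1+\sigma_a)(\zeta_a\zeta_b)\big)\,g+(\sigma_b+\sigma_a\sigma_b)(\zeta_{13}\zeta_bg),\\
\sh(f)&=(1+\sigma_b+\sigma_a\sigma_b)(\zeta_{13}\zeta_bg).
\end{align*}
Hence $P_aP_bP_af-\sh(f)=c\cdot P_af$ for a rational function $c$ independent of $f$. Taking $f=1$ gives $8-6=2c$, so $c=1$.
\end{proof}

\section{Cohomology of punctual Quot schemes}

In this section we prove Theorem \ref{intro: Quot}.

\subsection{A basis}

The scheme $\Quot_n$ is open in the total space of $V^{[n]}$, so the forgetful map $u\colon\Quot_n\to\Coh_n$ is smooth. Form the Cartesian square
\[\begin{tikzcd}
Z_n\arrow[r,"v"]\arrow[d,"\pi"']&\Fl_n\arrow[d,"p"]\\
\Quot_n\arrow[r,"u"]&\Coh_n
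\end{tikzcd}\]
and put $\phi:=v^*q^*\colon A_n\to H^*(Z_n)$. Base change, \eqref{eq: rho} and Lemma \ref{lem: degree} give
\begin{equation}\label{eq: Quot identities}
u^*m=\pi_*\phi,\qquad\pi^*u^*=\phi|_{\Lambda_n},\qquad\pi_*\pi^*=n!.
\end{equation}
Let $B_n\subset A_n$ be the space of polynomials of degree less than $N$ in each variable $z_i$.

\begin{lemma}\label{lem: tower}
The map $\phi$ restricts to an isomorphism $B_n\simeq H^*(Z_n)$.
\end{lemma}

\begin{proof}
We follow \cite{Moc}. Let $E_i\subseteq V$ be the preimage of $F_i$. Then $Z_n$ parametrizes chains of rank $N$ bundles $E_0\subset\cdots\subset E_n=V$ with $E_i/E_{i-1}=F_i/F_{i-1}$ of length one. Given $E_1$, the choice of $E_0$ is that of a point $x\in C$ and a one-dimensional quotient of $E_1|_x$. Thus $Z_n\to C\times Z_{n-1}$ is a $\BP^{N-1}$-bundle with $c_1(\CO(1))=\phi(z_1)$. The claim follows from the projective bundle formula by induction on $n$.
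\end{proof}

\begin{theorem}\label{thm: basis}
The map $u^*$ restricts to an isomorphism $B_n^{S_n}\simeq H^*(\Quot_n)$. The vectors listed in Theorem \ref{intro: Quot} form a basis of $\BV$.
\end{theorem}

\begin{proof}
For $f\in B_n$, the numerator \eqref{eq: numerator} has degree less than $N+n-1$ in each variable, while $\prod_{i<j}(z_j-z_i)$ has degree $n-1$ in each. Hence $m(B_n)\subseteq B_n^{S_n}$ by Theorem \ref{thm: comparison}. By \eqref{eq: Quot identities} and Lemma \ref{lem: tower}, the map $u^*m$ sends $B_n$ onto $H^*(\Quot_n)$, and $\pi^*u^*$ is injective on $B_n^{S_n}$. This proves the first claim.

Let $f=e_{i_1}^{\alpha_1}\otimes\cdots\otimes e_{i_n}^{\alpha_n}$ run over the sequences in Theorem \ref{intro: Quot}. The symmetrizations $\sum_\sigma\sigma f$ form a basis of $B_n^{S_n}$ and are homogeneous in the variables $z_i$. By Lemma \ref{lem: poles}, they are the leading terms of the elements $m(f)\in B_n^{S_n}$, which therefore form a basis too.
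\end{proof}

\subsection{The ideal of relations}

Put $\chi:=\eu(V^{[1]})\in H^*(C)[z]$, a monic polynomial of degree $N$.

\begin{theorem}\label{thm: kernel}
For $n\geq1$, the kernel of $u^*\colon\BH_n\to H^*(\Quot_n)$ is
$$I_n:=\sum_{e=1}^n\BH_{n-e}\star\big(\eu(V^{[e]})\cdot\BH_e\big)=m\big(\chi^{(n)}A_n\big).$$
\end{theorem}

\begin{proof}
The Whitney formula gives $\eu(V^{[e]})=\chi^{(1)}\cdots\chi^{(e)}$ in $\Lambda_e$. Since $m$ is surjective, multiplicative and linear over symmetric elements, the $e$th summand of $I_n$ is $m(\chi^{(n-e+1)}\cdots\chi^{(n)}A_n)$. This proves the displayed equality.

On $Z_n$, the surjection $V\to F_n/F_{n-1}$ is a nowhere vanishing section of a bundle with Euler class $\phi(\chi^{(n)})$. So this class is zero, and $I_n\subseteq\ker u^*$ by \eqref{eq: Quot identities}.

By Theorem \ref{thm: basis}, it remains to show that $m(f)\in B_n^{S_n}+I_n$ for every monomial $f=\gamma z_1^{i_1}\cdots z_n^{i_n}$ with $\gamma\in H^*(C^n)$. We use induction on the order of $f$. If $f\in B_n$, then $m(f)\in B_n^{S_n}$. Otherwise some permutation $\sigma f$ is divisible by $z_n^N$, and so lies in $\chi^{(n)}A_n$ up to terms of lower order. By Lemma \ref{lem: straightening}, $f$ then lies in $\chi^{(n)}A_n+J_n$ up to terms of lower order. Applying $m$, which kills $J_n$, completes the induction.
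\end{proof}

\end{document}
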